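\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\A}{{\bf A}}
\newcommand{\M}{{\bf M}}
\newcommand{\loc}{{\rm loc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Fundamental Solution with Measurable Coefficients]{The Fundamental Solution of an Elliptic Equation with Measurable Coefficients and Critical Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=a_{ij}\partial_i\partial_j+b\cdot\nabla$ be uniformly elliptic in dimension $n\geq3$, with measurable $a_{ij}$ and a drift that is in $L^n$ up to a term $o(|x|^{-1})$. We give a necessary and sufficient condition for $\LL$ to have a fundamental solution, asymptotic to the Levi function, with pole at a given Lebesgue point of the $a_{ij}$. It holds at almost every point. If the mean square oscillation at the pole is square-Dini, the condition is the convergence of one singular integral; this extends a theorem of Maz'ya and McOwen and includes Dini mean oscillation. If the $a_{ij}$ are continuous at the pole, with any modulus, the integral is replaced by an explicit multilinear series. Its first $m$ terms suffice under a Dini condition with exponent $m+1$, and this is sharp for every $m$.
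\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $U\subset\RR^n$, $n\geq3$, be open and bounded, and let
\[
\LL u=a_{ij}(x)\,\partial_i\partial_ju+b(x)\cdot\nabla u
\]
have real measurable coefficients; repeated indices are summed. Our only standing assumptions are that $\A=(a_{ij})$ is symmetric and
\begin{equation}\label{hyp}
\nu\,{\bf I}\leq\A(x)\leq\nu^{-1}{\bf I},\qquad |b(x)|\leq b_0(x)+|x|^{-1}\beta(|x|),
\end{equation}
where $\nu>0$, $b_0\in L^n$, and $\beta$ is bounded and nondecreasing with $\beta(0+)=0$. We put $\LL=\Delta$ outside $U$ and, enlarging $U$ if necessary, take it to be a smooth domain. For a constant positive definite matrix $\M$, the operator $\LL_\M=\M_{ij}\partial_i\partial_j$ satisfies $-\LL_\M\Gamma_\M=\delta$ with
\[
\Gamma_\M(x)=\frac{\langle\M^{-1}x,x\rangle^{\frac{2-n}2}}{(n-2)|S^{n-1}|\sqrt{\det\M}}.
\]
We ask for which $y$ there is a fundamental solution $F(x,y)$ of $\LL$ that behaves like the Levi function:
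\begin{equation}\label{Levi}
F(x,y)=\Gamma_{\A(y)}(x-y)\,(1+o(1))\quad\hbox{as } x\to y.
\end{equation}

Maz'ya and McOwen \cite{MM2}, continuing \cite{MM1}, treated the case where $\A$ has a modulus of continuity satisfying
\begin{equation}\label{sqDini}
\int_0\om^2(r)\,\frac{dr}r<\infty
\end{equation}
and $|b(x)|\leq c\,\om(|x|)/|x|$. Their main theorem gives a fundamental solution satisfying \eqref{Levi} provided that, for each $y$,
\begin{equation}\label{MMint}
-\int_{r<|x-y|<\e}\LL\,\Gamma_{\A(y)}(x-y)\,dx
\end{equation}
has a finite limit as $r\to0$. (We have written their integral invariantly. When $y=0$ and $\A(0)={\bf I}$, one has $-\LL\Gamma_{\bf I}=({\rm tr}\,\A-n\langle\A\theta,\theta\rangle+b\cdot x)/(|S^{n-1}||x|^n)$, where $\theta=x/|x|$.) They interpret $-\LL u=\delta(x-y)$ as
\begin{equation}\label{MMdist}
\lim_{r\to0}\int_{|x-y|>r}\!\big[(a_{ij}-a_{ij}(y))\partial_i\partial_ju\,\phi-a_{ij}(y)\partial_iu\,\partial_j\phi+b\cdot\nabla u\,\phi\big]dx=-\phi(y)
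\end{equation}
for $\phi\in C^1_0$. Here we remove \eqref{sqDini}, and even the continuity of $\A$, and obtain conditions that are necessary as well as sufficient.

With measurable coefficients, solutions are defined by approximation, as in \cite{CEF}. Fix operators $\LL^k$ with smooth coefficients $\A^k\to\A$, $b^k\to b$ a.e., which satisfy \eqref{hyp} and equal $\Delta$ outside a fixed ball. We require $\A^k\to\A$ locally uniformly in any open set where $\A$ is continuous. Truncation and mollification provide such a sequence, after $b_0$ and $\beta$ are enlarged. A {\it solution} in an open set is a locally uniform limit of functions $u_k$ such that $\LL^ku_k=0$ on each compact subset for large $k$. Where $\A$ is continuous, these are exactly the {\it strong solutions}, meaning those in $W^{2,t}_\loc$ for all $t<n$; see Section \ref{s4}. In general they can depend on the sequence \cite{N}, and our results hold for every choice.

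By Appendix \ref{A}, there is $d<n$ such that, along a subsequence which we fix, the Green's functions $G^k(x,\cdot)$ of $-\LL^k$ in $U$ converge weakly in $L^{d/(d-1)}(U)$ to some $G(x,\cdot)$ for every $x$. We say that $\LL$ {\it has a fundamental solution with pole $y$} if
\begin{equation}\label{defF}
F(x,y)=\lim_{\rho\to0}\fint_{B_\rho(y)}G(x,z)\,dz
\end{equation}
exists locally uniformly in $U\backslash\{y\}$ and is not identically zero. Given $y$, choose $x_0\in U\backslash\{y\}$ and set
\[
W=G(x_0,\cdot),\qquad W_r=\fint_{B_r(y)}W\,dx,\qquad \A_r=\fint_{B_r(y)}\A\,dx.
\]
Thus $W$ is a nonnegative solution of the adjoint equation near $y$. Our first result shows that its means determine the singularity at $y$.

\begin{theorem}\label{t1}
Let $y\in U$ be a Lebesgue point of $\A$. Then
\[
Z_y(x)=\lim_{\rho\to0}\frac1{W_\rho}\fint_{B_\rho(y)}G(x,z)\,dz
\]
exists locally uniformly in $U\backslash\{y\}$, is a positive solution there, and satisfies
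\begin{equation}\label{Zasym}
Z_y(x)=\frac{\Gamma_{\A(y)}(x-y)}{W_{|x-y|}}\,(1+o(1))\quad\hbox{as } x\to y.
\end{equation}
Any positive solution in a punctured neighborhood of $y$ is either bounded near $y$ or asymptotic to a positive multiple of $Z_y$.
\end{theorem}

Our second result computes $W_r$ from the coefficients. In place of \eqref{sqDini} we use the following conditions, which concern the single point $y$:
\begin{equation}\tag{$D_p$}
\int_0\om_p^p(r)\,\frac{dr}r<\infty,\quad\hbox{where}\quad \om_p^p(r)=\fint_{B_r(y)}\big(|\A-\A_r|+|x-y|\,|b|\big)^p\,dx.
\end{equation}
In place of \eqref{MMint} we use an integral in which $\A$ is frozen separately at each scale:
\begin{equation}\label{defI}
I_y(r)=-\int_{r<|x-y|<\e}\big[\LL\,\Gamma_\M(x-y)\big]_{\M=\A_{|x-y|}}\,dx.
\end{equation}
We also need terms of higher order. Fix a radial $\varphi\in C_0^\infty(B_1)$ with $\varphi\geq0$ and $\int\varphi=1$, and let $\varphi_r(x)=r^{-n}\varphi((x-y)/r)$. For $0<r<\e$ put
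\begin{equation}\label{defP}
Pg=1_{B_\e(y)}\,(\LL-\LL_{\A_r})(\Gamma_{\A_r}*g),\qquad Sg=Pg-\varphi_r\int Pg\,dx,
\end{equation}
and define, for $\ell\geq1$,
\begin{equation}\label{defJ}
J_\ell(r)=\int PS^{\ell-1}(r\partial_r\varphi_r)\,dx,\qquad I^{(\ell)}_y(r)=\int_r^\e J_\ell(s)\,\frac{ds}s.
\end{equation}
So $J_\ell(r)$ is an $\ell$-linear singular integral of $(\A-\A_r,b)$.

\begin{theorem}\label{t2}
Let $y\in U$ be a Lebesgue point of $\A$ and let $\e>0$ be sufficiently small. Then $W_r\,e^{\II(r)}$ has a finite positive limit as $r\to0$ in each of the following cases:
\begin{itemize}
\item[(i)] $(D_2)$ holds and $\II=I_y$;
\item[(ii)] $(D_{m+1})$ holds for an integer $m\geq1$ and $\II=I_y^{(1)}+\dots+I_y^{(m)}$;
\item[(iii)] $\A$ is continuous at $y$ and $\II=\sum_{\ell=1}^\infty I_y^{(\ell)}$. In this case $|J_\ell(r)|\leq c\,2^{-\ell}$.
\end{itemize}
\end{theorem}

These two theorems lead to our main result.

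\begin{theorem}\label{t3}
Assume \eqref{hyp} and let $y\in U$ be a Lebesgue point of $\A$. The following are equivalent:
\begin{itemize}
\item[(a)] $\LL$ has a fundamental solution with pole $y$;
\item[(b)] some solution in a punctured neighborhood of $y$ is asymptotic to $\Gamma_{\A(y)}(x-y)$;
\item[(c)] $W_r$ has a finite positive limit as $r\to0$.
\end{itemize}
They imply \eqref{Levi}. They hold for almost every $y$, and $F(x,\cdot)=G(x,\cdot)$ a.e.\ for each $x$. In each case of Theorem \ref{t2} they are equivalent to
\begin{itemize}
\item[(d)] $\II(r)$ has a finite limit as $r\to0$.
\end{itemize}
If $\A$ is continuous in an open set $V$ with $y\in V\subset U$, they are also equivalent to
\begin{itemize}
\item[(e)] some strong solution $u$ in $V\backslash\{y\}$, bounded below near $y$, satisfies \eqref{MMdist} for all $\phi\in C^1_0(V)$,
\end{itemize}
and one may take $u=F(\cdot,y)$.
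\end{theorem}

\begin{corollary}\label{c1}
Assume \eqref{hyp} and let $y\in U$.
\begin{itemize}
\item[(i)] If $\int_U\big(|\A(x)-\A(y)|+|x-y||b(x)|\big)^2|x-y|^{-n}dx<\infty$, then {\rm(a)} holds if and only if \eqref{MMint} has a finite limit as $r\to0$.
\item[(ii)] If $(D_1)$ holds, then {\rm(a)} and \eqref{Levi} hold, with $\A(y)=\lim_{r\to0}\A_r$.
\end{itemize}
\end{corollary}

\noindent Part (i), together with (e), contains the main theorem of \cite{MM2} and its converse.

Radial operators of Gilbarg--Serrin type \cite{GS} show that the conditions $(D_p)$ are sharp. In a small ball about $y=0$ let
\begin{equation}\label{radial}
\A={\bf I}+g(\tau)\,\frac{n\,\theta\otimes\theta-{\bf I}}{n-1},\qquad b=f(\tau)\,\frac{x}{|x|^2},\qquad \tau=\log\frac1{|x|},
\end{equation}
where $f,g$ are continuous and tend to $0$ as $\tau\to\infty$. Then $\A_r={\bf I}$, and radial solutions satisfy
\[
u''+\frac{n-1+R}r\,u'=0,\qquad R=\frac{f-ng}{1+g}.
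\]
One of them is asymptotic to $r^{2-n}\exp\int^\tau R$. By Theorem \ref{t1}, $W_r\exp\int^\tau R$ has a finite positive limit. Hence (a) holds exactly when $\int^\infty R\,d\tau$ converges.

\medskip\noindent
{\bf Example 1.} Let $f=0$. Then $I_0=-n\int^\tau g$ and $R+ng=ng^2/(1+g)$. So $W_re^{I_0(r)}$ has a finite positive limit {\it if and only if} $\int^\infty g^2\,d\tau<\infty$, which is $(D_2)$. Now let $\om$ be any modulus of continuity that violates \eqref{sqDini}. If $g=\om(e^{-\tau})\cos\tau$, then $I_0$ converges by Dirichlet's test, but there is no fundamental solution. If $g/(1+g)=\om(e^{-\tau})\cos\tau$, there is a fundamental solution although $I_0\to-\infty$.

\medskip\noindent
{\bf Example 2.} Let $\om$ be any modulus with $\int_0\om^{m+1}(r)\,dr/r=\infty$, and let $z_1,\dots,z_m\in(0,1)$ be distinct. Writing $\om$ for $\om(e^{-\tau})$, take
\[
g=\om\cos\tau,\qquad f=ng+\om\cos(m\tau)\prod_{i=1}^m(1+z_ig),
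\]
so that $|\A-{\bf I}|+|x||b|\leq c\,\om(|x|)$. For the operator $\Delta+z(\LL-\Delta)$, $0\leq z\leq1$, polynomial division gives
\[
R=z\,\om\cos(m\tau)\Big[\pi_z(g)+\frac{g^m}{1+zg}\prod_{i=1}^m(z_i-z)\Big],\qquad \deg\pi_z<m.
\]
The mean of $\cos(m\tau)\cos^j\tau$ is $0$ for $j<m$ and $2^{-m}$ for $j=m$. By Dirichlet's test, a fundamental solution exists exactly for $z\in\{0,z_1,\dots,z_m\}$. But polynomials in $z$ of degree at most $m$ that converge at $m+1$ points converge everywhere. Hence, for this modulus, existence cannot be characterized by the convergence of any expression of degree at most $m$ in $(\A-{\bf I},b)$. In particular, $I_0^{(1)}+\dots+I_0^{(m)}$ fails to characterize it.

\medskip
Section \ref{s1} contains the estimates for $W$, and Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. The key step for measurable coefficients is Lemma \ref{l3}. It controls the oscillation of $W$ by $\om_p$ with no loss in the exponent, although $W$ need not belong to $L^p$.

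We end with a comparison with other work. Dong, Kim and Lee \cite{DKL} proved \eqref{Levi} when $b=0$ and $\A$ has Dini mean oscillation uniformly in $U$; for Green's functions with lower order terms in that class, see \cite{DKK}. As noted in \cite{MM2}, neither that hypothesis nor \eqref{sqDini} implies the other. Both imply $(D_2)$, and Corollary \ref{c1}(ii) needs Dini mean oscillation only at the pole. Under their stronger hypotheses, \cite{DKL} and \cite{MM2} also estimate derivatives, which we do not attempt. Two-sided bounds for the Green's function in terms of an adjoint solution are due to Bauman \cite{B} and Escauriaza \cite{E}; formula \eqref{Zasym} is an asymptotic form of these. Adjoint solutions were studied under \eqref{sqDini} in \cite{MM0}, and by Campanato iteration in \cite{DK}. Corollary \ref{c1}(i) parallels the Gutlyanski\u\i--Martio criterion for conformality at a point \cite{GM}, and the hierarchy in Theorem \ref{t2}(ii) has an analogue for ordinary differential equations \cite{HL}. At a Lebesgue point where $\A$ is discontinuous and no $(D_p)$ holds, we have the criterion (c) but no formula in terms of the coefficients alone.

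\section{Estimates for the adjoint solution $W$}\label{s1}

From now on we translate the Lebesgue point $y$ to the origin and write $B_r=B_r(0)$. Near this point \eqref{hyp} keeps its form, since a bounded term can be absorbed in $b_0$. We write $t'=t/(t-1)$ and fix $q$ with
\[
\max(2,d)<q'<n.
\]
The inequalities of Sobolev and Hardy give, for $1<t<n$ and $u\in C_0^\infty(\RR^n)$,
\begin{equation}\label{HS}
\big\||x|^{-1}\nabla u\big\|_{L^t}\leq c\,\|D^2u\|_{L^t},\qquad \|b\cdot\nabla u\|_{L^t(B_r)}\leq o(1)\,\|D^2u\|_{L^t}\quad\hbox{as } r\to0.
\end{equation}
For $\phi\in C_0^\infty(U)$ we have $\LL^k\phi\to\LL\phi$ in $L^d$, so $\int W\LL\phi=-\phi(x_0)$. Hence $W\not\equiv0$, and by density
\begin{equation}\label{adj}
\int W\LL\phi\,dx=0\quad\hbox{for $\phi\in W^{2,q'}$ supported near $0$.}
\end{equation}
The functions $W^k=G^k(x_0,\cdot)$ satisfy the same identities with $\LL^k$. The first lemma is the reverse H\"older inequality of Fabes and Stroock \cite{FS}; we include a proof that allows our drift.

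\begin{lemma}\label{l1}
If $r$ is sufficiently small and $B_{4r}(z)\subset U\backslash\{x_0\}$, then
\[
\Big(\fint_{B_{2r}(z)}W^{d'}\Big)^{1/d'}\leq c\fint_{B_r(z)}W,
\]
and the same holds for $W^k$, uniformly in $k$.
\end{lemma}

\noindent{\bf Proof.} By weak convergence it suffices to treat $W^k$. Rescale to $z=0$, $r=1$; then $\|b^k\|_{L^d(B_3)}$ is small. Choose a smooth $\psi$, equal to $c_1|x|^{-N}-c_2$ for $|x|\geq1$, with $\psi\geq1$ in $B_2$ and $\psi=-1$ on $\partial B_3$. For large $N=N(n,\nu)$ we have $a^k_{ij}\partial_i\partial_j\psi\geq0$ outside $B_1$. Given $0\leq f\in C_0^\infty(B_2)$ with $\|f\|_{L^d}$ equal to a small constant, solve
\[
\LL^kv=a^k_{ij}\partial_i\partial_j\psi+f\ \hbox{ in } B_3,\qquad v=\psi\ \hbox{ on }\partial B_3.
\]
Since $\LL^k(v-\psi)=f-b^k\cdot\nabla\psi$, estimate \eqref{ABP} gives $|v-\psi|\leq1/2$. Let $H$ be smooth and convex, with $H=0$ on $(-\infty,0]$ and $H'=1$ on $[1/2,\infty)$. Then $H(v)$ has compact support in $B_3$, so
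\[
0=\int W^k\LL^kH(v)\geq\int W^kH'(v)\,\LL^kv\geq\int_{B_2}W^kf-c\int_{B_1}W^k.
\]
The lemma follows by duality. $\Box$

\medskip
Applying Lemma \ref{l1} along chains of balls shows that $W_r>0$.

\begin{lemma}\label{l2}
$W(r\,\cdot)/W_r\to1$ in $L^q_\loc(\RR^n)$ as $r\to0$. Consequently, for small $\e$ and any $\delta>0$,
\begin{equation}\label{slow}
W_\rho/W_r\leq c_\delta\max(\rho/r,r/\rho)^\delta\quad\hbox{for } 0<\rho,r\leq2\e.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\M=\A_r$, and replace $W,\A,b$ by $W(rx)/W_r$, $\A(rx)$, $rb(rx)$. For a fixed ball $B$ centered at $0$, define
\[
T_1f=\partial_i\partial_j\Gamma_\M*\big(1_B(a_{ij}-\M_{ij})f\big),\qquad T_2f=-\partial_i\Gamma_\M*(1_Bb_if).
\]
By \eqref{adj},
\begin{equation}\label{split}
W=h+z,\quad\hbox{where } z=T_1W+T_2W\ \hbox{ and }\ \LL_\M h=0\hbox{ in } B.
\end{equation}
By Lemma \ref{l1}, $W$ stays bounded in $L^{d'}(B)$ as $r\to0$. Also $\A-\M\to0$ in $L^t(B)$ for all $t<\infty$. Since $q<d'$, the Calder\'on--Zygmund inequality gives $T_1W\to0$ in $L^q$. By \eqref{HS} and duality, the norm of $T_2$ on $L^t$ tends to $0$ for $n'<t<\infty$. So $z\to0$ in $L^q$. The rescaled functions $W$ are therefore precompact in $L^q_\loc(\RR^n)$, and each limit is a nonnegative entire solution of $\LL_{\A(0)}h=0$ with mean $1$ on $B_1$. By Liouville's theorem it equals $1$. In particular, $W_\rho/W_r\to1$ uniformly for $r/2\leq\rho\leq r$, and iteration gives \eqref{slow}. $\Box$

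\medskip
For $p\geq2$ we measure the oscillation of $W$ by
\[
X(r)=\fint_{B_r}\Phi\Big(\frac W{W_r}-1\Big)dx,\qquad \Phi(s)=\min(|s|^p,|s|^q).
\]
Lemma \ref{l2} shows that $X(r)\to0$.

\begin{lemma}\label{l3}
There is $\vartheta\in(0,1)$ such that $X(\vartheta r)\leq\frac12X(r)+c\,\om_p^p(r)$ for small $r$. Hence $(D_p)$ implies $\int_0X(r)\,dr/r<\infty$.
\end{lemma}

\noindent{\bf Proof.} We have $\Phi(\alpha s)\leq\max(\alpha^p,\alpha^q)\Phi(s)$ for $\alpha>0$. Also $\Phi$ is comparable to the convex function $\int_0^{|s|}\Phi(t)\,dt/t$, so Jensen's inequality holds up to a constant. If a linear operator $T$ has norm at most $\eta\leq1$ on $L^{t_0}$ and $L^{t_1}$, where $t_0<q$ and $t_1>p$, then
\begin{equation}\label{modular}
\int\Phi(Tf)\leq c\,\eta^q\int\Phi(f).
\end{equation}
Indeed, Marcinkiewicz's splitting gives $|\{|Tf|>\eta s\}|\leq c\int\min_i(|f|/s)^{t_i}dx$, and we integrate this against $d\Phi(s)$.

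Rescale as in Lemma \ref{l2}, and write $v=W-1$, $X=X(r)$, $\om_p=\om_p(r)$. Use \eqref{split} with $B=B_{1/n}$, and let $Q=[-1/n,1/n]^n$, so $B\subset Q\subset B_1$.

We first estimate the large values of $v$. For small $r$ we have $\fint_QW<2$. The Calder\'on--Zygmund decomposition gives disjoint cubes $Q_i\subset Q$ with $2<\fint_{Q_i}W\leq2^{n+1}$, outside of which $W\leq2$ a.e.\ in $Q$. Since $\fint_{Q_i}v>1$ and $v\leq\frac12+2^p\Phi(v)$, we have $|Q_i|\leq c\int_{Q_i}\Phi(v)$. Lemma \ref{l1}, iterated a fixed number of times, gives $\int_{Q_i}W^{d'}\leq c|Q_i|$. Thus for $K\geq1$
\begin{equation}\label{tail}
\int_{Q\cap\{|v|>K\}}|v|^q\leq K^{q-d'}\sum_i\int_{Q_i}W^{d'}\leq c\,K^{q-d'}X.
\end{equation}

Next we estimate $z=T_1W+T_21+T_2v$ by \eqref{modular}, taking $t_0>n'$. For the first term we separate the sets $|v|\leq K$ and $|v|>K$ and use \eqref{tail}:
\[
\int\Phi(T_1W)\leq c\int_B\Phi(|\A-\M|W)\leq c\,K^p\om_p^p+c\,K^{q-d'}X.
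\]
By the dual of Hardy's inequality, $f\mapsto\nabla\Gamma_\M*(f/|x|)$ is bounded on $L^t$ for $n'<t<\infty$. Hence $\int\Phi(T_21)\leq c\int_B\Phi(|x||b|)\leq c\,\om_p^p$. Finally, $\int\Phi(T_2v)\leq o(1)X$. Altogether,
\begin{equation}\label{Phiz}
\int\Phi(z)\leq\big(cK^{q-d'}+o(1)\big)X+c\,K^p\om_p^p.
\end{equation}

For $\vartheta<1/(2n)$ we have $|h-h(0)|\leq c\,\vartheta\fint_B|h-1|$ in $B_\vartheta$, and $h-1=v-z$. Jensen's inequality now gives
\[
\fint_{B_\vartheta}\Phi(W-W_\vartheta)\leq c\fint_{B_\vartheta}\Phi(W-h(0))\leq c\,\vartheta^qX+c\,\vartheta^{-n}\int\Phi(z).
\]
By Lemma \ref{l2}, $W_\vartheta\geq1/2$ for small $r$, so $X(\vartheta r)$ is at most $2^p$ times the left side. In view of \eqref{Phiz}, it remains to choose $\vartheta$ small, then $K$ large, and then $r$ small. Integrating the resulting inequality against $dr/r$ proves the last assertion. $\Box$

\section{Constructing the singular solution $Z_y$}\label{s2}

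Write $\Gamma=\Gamma_{\A(0)}$. For a cutoff function $\zeta$ that is supported near $0$ and equals $1$ in a smaller neighborhood of $0$, define the flux
\[
\FF_k(u)=\int W^k\big(u\,\LL^k\zeta+2\langle\A^k\nabla u,\nabla\zeta\rangle\big)\,dx.
\]
The identity $\int W^k\LL^k\phi=0$ has three consequences. First, $\FF_k(u)$ does not change if $\zeta$ is altered within an annulus where $\LL^ku=0$. Second, $\FF_k(u)=\int W^kf$ if $-\LL^ku=f$ and $\zeta=1$ on the support of $f$. Third, taking $\phi=\eta^2v^2$ with a cutoff $\eta$ supported in an annulus $D$, we get
\begin{equation}\label{Cacc}
\int W^k\eta^2|\nabla v|^2\leq c_\eta\int_DW^k\big((1+|b^k|)v^2+|v|\,|\LL^kv|\big).
\end{equation}
If $u=\lim u_k$ is a solution in a punctured neighborhood of $0$, then \eqref{Cacc} shows that $\FF_k(u_k)$ is bounded.

\begin{lemma}\label{l4}
Let $u=\lim u_k$ be a positive solution in a punctured neighborhood of $0$, and let $\FF_k(u_k)\to\kappa$ along a subsequence. Then $W_{|x|}u(x)/\Gamma(x)\to\kappa$ as $x\to0$.
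\end{lemma}

\noindent{\bf Proof.} Fix a unit vector $\xi$ and set $T(r)=W_ru(r\xi)/\Gamma(r\xi)$. Let $r_j\to0$. By Proposition \ref{pA}(ii), after passing to a subsequence, $u(r_jx)/u(r_j\xi)$ converges locally uniformly in $\RR^n\backslash\{0\}$ to some $h>0$. Using Lemmas \ref{l1} and \ref{l2}, choose $k=k_j$ so large that
\[
\tilde u=\frac{u_k(r_j\,\cdot)}{u(r_j\xi)}\to h\ \hbox{ locally uniformly},\qquad \widetilde W=\frac{W^k(r_j\,\cdot)}{W_{r_j}}\rightharpoonup1\ \hbox{ in } L^{d'}(B_4),
\]
that $(\FF_k(u_k)-\kappa)/T(r_j)\to0$, and that the coefficients $\A^k(r_jx)$, $r_jb^k(r_jx)$ of the rescaled operator $\widetilde\LL$ tend to $\A(0)$, $0$ in $L^d_\loc$. Comparing $\tilde u$ with solutions of $\LL_{\A(0)}v=0$ on balls by means of \eqref{ABP}, we see that $\LL_{\A(0)}h=0$. By the theorems of B\^ocher and Liouville, $h=c_0\Gamma+c_1$.

Let $\widetilde\FF$ be the flux formed with $\widetilde W$, $\widetilde\LL$ and a fixed $\zeta\in C_0^\infty(B_2)$ equal to $1$ on $B_1$. Then
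\[
\widetilde\FF(h)\to\int\big(h\,\LL_{\A(0)}\zeta+2\langle\A(0)\nabla h,\nabla\zeta\rangle\big)dx=c_0.
\]
Also $\widetilde\FF(\tilde u-h)\to0$ by \eqref{Cacc}, since on $B_3\backslash B_{1/2}$ we have $\tilde u-h\to0$ uniformly and $\widetilde\LL h\to0$ in $L^d$. Scaling gives $\FF_k(u_k)=T(r_j)\Gamma(\xi)\widetilde\FF(\tilde u)$. With $\alpha=2^{2-n}$ we conclude that
\begin{equation}\label{limits}
\frac\kappa{T(r_j)}\to c_0\Gamma(\xi),\qquad 1-\frac{u(2r_j\xi)}{u(r_j\xi)}\to(1-\alpha)\,c_0\Gamma(\xi).
\end{equation}
The original sequence $r_j$ was arbitrary, so
\[
1-\frac{u(2r\xi)}{u(r\xi)}=\frac{(1-\alpha)\kappa}{T(r)}+o(1)\quad\hbox{as } r\to0.
\]
Multiplying by $T(r)$ and using $W_r/W_{2r}\to1$, we obtain
\[
(1+o(1))\,T(r)=(\alpha+o(1))\,T(2r)+(1-\alpha)\kappa.
\]
Since $\alpha<1$, the function $T$ is bounded, and taking upper and lower limits gives $T(r)\to\kappa$. If $\kappa=0$, the lemma follows from Harnack's inequality. If $\kappa>0$, then \eqref{limits} gives $c_0\Gamma(\xi)=1=h(\xi)$. So every limit $h$ equals $\Gamma/\Gamma(\xi)$, and the lemma follows again. $\Box$

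\medskip\noindent
{\bf Proof of Theorem \ref{t1}.} Let $u^k_\rho(x)=\int_{B_\rho}G^k(x,z)\,dz\big/\int_{B_\rho}W^k$. This function is positive, solves $\LL^ku=0$ in $U\backslash\overline{B_\rho}$, vanishes on $\partial U$, equals $1$ at $x_0$, and has flux $1$. By Proposition \ref{pA}, it converges locally uniformly as $k\to\infty$ to $u_\rho=W_\rho^{-1}\fint_{B_\rho}G(\cdot,z)\,dz$. By the same proposition, any sequence $\rho_j\to0$ has a subsequence along which $u_{\rho_j}$ converges locally uniformly in $U\backslash\{0\}$ to some $Z>0$. If $j(k)\to\infty$ slowly enough, then $u^k_{\rho_{j(k)}}\to Z$. Hence $Z$ is a solution, and Lemma \ref{l4} with $\kappa=1$ gives \eqref{Zasym}.

Let $Z'$ be another such limit and let $\eta>0$. By \eqref{Zasym}, $Z<(1+\eta)Z'$ on all small spheres. The maximum principle, applied to the approximating functions, gives $Z\leq(1+\eta)Z'$ in $U\backslash\{0\}$. By symmetry $Z=Z'$, so the full limit exists.

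Finally, Lemma \ref{l4} shows that any positive solution $u$ near $0$ satisfies $u/Z\to\kappa$ for some $\kappa\geq0$. If $\kappa=0$, the same use of the maximum principle gives $u\leq\max_{\partial B_\e}u+\eta Z$ in $B_\e\backslash\{0\}$ for all $\eta>0$. Thus $u$ is bounded near $0$. $\Box$

\section{Finding the asymptotics of the means $W_r$}\label{s3}

Fix $r<\e$. In this section $\rho$ runs through the numbers $2^jr$, $j\in{\mathbb Z}$, and $\la=2^{|j|}$. Let $M_t(g,\rho)$ be the $L^t$-mean of $g$ over $D_\rho=\{\rho/2<|x|<\rho\}$. For $0<\gamma<1$ define
\begin{equation}\label{norm}
w(\rho)=r^{-n}\min\Big(\frac r\rho,\Big(\frac r\rho\Big)^{n+1}\Big),\qquad \|g\|_{t,\gamma}=\sup_\rho\frac{M_t(g,\rho)}{\la^\gamma w(\rho)}.
\end{equation}
Since $\rho^nw(\rho)\leq\la^{-1}$, we have $\int|g|\leq c\|g\|_{t,\gamma}$. Thus $g\mapsto g-\varphi_r\int g$ is bounded in each of these norms, uniformly in $r$.

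Put $g_0=r\partial_r\varphi_r$ and $g_\ell=S^\ell g_0$. These functions have integral zero, and $Pg_{\ell-1}=J_\ell(r)\varphi_r+g_\ell$. If $\int g=0$ and $u=\Gamma_{\A_r}*g$, then
\[
|Pg|\leq E\,\big(|D^2u|+|x|^{-1}|\nabla u|\big),\qquad E=1_{B_\e}\big(|\A-\A_r|+|x||b|\big).
\]
So Proposition \ref{pB} and H\"older's inequality give
\begin{equation}\label{Holder}
\|Sg\|_{s,\gamma+\delta}\leq c\,\sup_\rho\big(\la^{-\delta}M_l(E,\rho)\big)\,\|g\|_{t,\gamma},\qquad \frac1s=\frac1l+\frac1t\leq1,
\end{equation}
for $1<t<\infty$ and $0\leq\delta<1-\gamma$. For $g=g_0$ we may also take $t=\infty$. When $1<t<n$, we can instead apply Sobolev's inequality on $D_\rho$ to the drift term:
\begin{equation}\label{bounded}
\|Pg\|_{t,\gamma}+\|Sg\|_{t,\gamma}\leq c\Big(\|\A-\A_r\|_{L^\infty(B_\e)}+\sup_\rho\|b\|_{L^n(D_\rho\cap B_\e)}\Big)\|g\|_{t,\gamma}.
\end{equation}
Here $c$ is independent of $r$ and $\e$, and the last supremum tends to $0$ with $\e$. Later constants may depend on $\e$.

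Let $\mu(r)=\int W\varphi_r$. By Lemma \ref{l2}, $\mu(r)/W_r\to1$ and $\mu(r)\geq c\,r^{1/4}$. Take $\chi\in C_0^\infty(B_\e)$ with $\chi=1$ on $B_{\e/2}$, and let $r<\e/2$. Using \eqref{adj} with $\phi=\chi u$, we find
\[
\int\chi Wg=\int\chi WPg+\int W\big(u\,\LL\chi+2\langle\A\nabla u,\nabla\chi\rangle\big).
\]
The last integrand is supported in $\e/2\leq|x|\leq\e$, so by Proposition \ref{pB} its integral is $O(r^{1/2}\|g\|_{q',1/2})$. Since $r\mu'(r)=\int\chi Wg_0$, iteration yields the basic identity
\begin{equation}\label{basic}
\frac{r\mu'(r)}{\mu(r)}=\sum_{\ell=1}^NJ_\ell(r)+\frac1{\mu(r)}\int\chi Wg_N\,dx+O\Big(r^{1/4}\sum_{\ell<N}\|g_\ell\|_{q',1/2}\Big).
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{t2}(iii).} For small $\e$, \eqref{bounded} gives $\|g_\ell\|_{q',1/2}+|J_\ell|\leq c\,2^{-\ell}$. By Lemma \ref{l1} and \eqref{slow},
\[
\int|\chi Wg_N|\leq c\,2^{-N}\sum_{\rho<2\e}\la^{-1/2}W_\rho\leq c\,2^{-N}W_r.
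\]
Letting $N\to\infty$ in \eqref{basic}, we get $r\mu'/\mu=\sum_\ell J_\ell+O(r^{1/4})$. Integration against $dr/r$ shows that $\log\mu(r)+\II(r)$ converges. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{t2}(ii).} Let $p=m+1$ and $\delta=1/(2m+6)$. Write $b=b^\flat+b^\sharp$, where $b^\sharp=b\,1_{\{|x||b|>1\}}$. Near $0$ we have $|b^\sharp|\leq2b_0\in L^n$. Define
\[
Y(\rho)=\om_p^p(\rho)+X(\rho)+\int_{D_\rho}|b^\sharp|^n,\qquad \si^p(r)=\sum_{\rho<2\e}\la^{-\delta}Y(\rho).
\]
By $(D_p)$ and Lemma \ref{l3}, $Y$ is integrable against $d\rho/\rho$ on $(0,2\e)$. It is also bounded and tends to $0$, because $\om_p(\rho)\leq c\,\om_p(s)$ for $\rho\leq s\leq2\rho$. Hence
\begin{equation}\label{sigma}
\int_0^\e\si^p(r)\,\frac{dr}r<\infty,\qquad \lim_{r\to0}\si(r)=0,\qquad Y(\rho)\leq\la^\delta\si^p(r).
\end{equation}
We write $\si=\si(r)$ and $\mu=\mu(r)$, and claim that
\begin{equation}\label{claim}
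\int_{B_\e}\Big|\frac W\mu-1\Big|\,|g_m|\,dx\leq c\,\si^p.
\end{equation}
By \eqref{bounded}, $\|g_\ell\|_{q',1/2}\leq c$ for $\ell\leq m$, and so $\int\chi g_m=\int(\chi-1)g_m=O(r^{1/2})$. Thus \eqref{basic} and \eqref{claim} give $r\mu'/\mu=\sum_{\ell\leq m}J_\ell+O(\si^p+r^{1/4})$, which proves (ii) by \eqref{sigma}. We prove \eqref{claim} by estimating its two factors.

Let $\rho<2\e$ and $v_\rho=W/W_\rho-1$. Since $X$ is bounded, $\fint_{B_\rho}|v_\rho|\leq cX(\rho)^{1/p}$. Hence $|W_{\rho/2}-W_\rho|\leq cW_\rho X(\rho)^{1/p}$ and $|\mu-W_r|\leq cW_rX(r)^{1/p}$. Summing over the scales between $r$ and $\rho$ and using \eqref{slow}, we get $|W_\rho/\mu-1|\leq c\la^{2\delta}\si$. Now write $W/\mu-1=(W_\rho/\mu-1)+(W_\rho/\mu)v_\rho$ on $D_\rho$, and split $v_\rho$ according as $|v_\rho|\leq1$ or $|v_\rho|>1$. This gives $W/\mu-1=V_1+V_2$ with
\begin{equation}\label{Vest}
M_p(V_1,\rho)\leq c\,\la^{2\delta}\si,\qquad M_q(V_2,\rho)\leq c\,\la^{2\delta}\si^{p/q}.
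\end{equation}

The matching estimates for $g_m$ are
\begin{equation}\label{gest}
\|g_m\|_{p',\,p\delta}\leq c\,\si^m,\qquad \|g_m\|_{q',\,p\delta}\leq c\,\si^{p/q'}.
\end{equation}
Summing $|\A_{\rho/2}-\A_\rho|\leq c\,\om_p(\rho)$ over scales shows that $M_p(E,\rho)\leq c\la^\delta\si$. Starting from $\|g_0\|_{\infty,\delta}\leq c$, apply \eqref{Holder} $m$ times with $l=p$. Since $p/m=p'$, this proves the first estimate.

For the second, write $S=S^\flat+S^\sharp$, where $S^\flat$ is formed with $b^\flat$ in place of $b$. Then
\begin{equation}\label{tele}
g_m=(S^\flat)^mg_0+\sum_{\ell=0}^{m-1}S^{m-1-\ell}S^\sharp(S^\flat)^\ell g_0.
\end{equation}
The function $E^\flat$ corresponding to $S^\flat$ is bounded, and $mq'\geq p$. Hence $M_{mq'}(E^\flat,\rho)\leq c\la^\delta\si^{p/(mq')}$. Applying \eqref{Holder} $m$ times with $l=mq'$ gives the required bound for $(S^\flat)^mg_0$.

Next, \eqref{Holder} with $l=\infty$ shows that $S^\flat$ is bounded in $\|\cdot\|_{2n,\delta}$ on functions of integral zero. By Proposition \ref{pB} and Sobolev's embedding, $u=\Gamma_{\A_r}*(S^\flat)^\ell g_0$ satisfies $|\nabla u|\leq c\rho\la^\delta w(\rho)$ on $D_\rho$. Since $|x||b^\sharp|$ is either $0$ or greater than $1$,
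\[
M_{q'}(|x|b^\sharp,\rho)^{q'}\leq\fint_{D_\rho}|x|^n|b^\sharp|^n\leq c\,Y(\rho).
\]
Therefore $\|S^\sharp(S^\flat)^\ell g_0\|_{q',2\delta}\leq c\,\si^{p/q'}$. By \eqref{bounded}, the remaining factors $S$ in \eqref{tele} preserve this bound. This proves \eqref{gest}.

Finally, H\"older's inequality on each $D_\rho$, with \eqref{Vest} and \eqref{gest}, bounds the left side of \eqref{claim} by
\[
c\sum_\rho\la^{-1+(p+2)\delta}\big(\si^{1+m}+\si^{p/q+p/q'}\big)\leq c\,\si^p.\qquad\Box
\]

\medskip\noindent
{\bf Proof of Theorem \ref{t2}(i).} By (ii) with $m=1$, it suffices to show that $I_0^{(1)}-I_0$ converges. We keep the notation above, with $p=2$. Let $u_{r,\M}=\Gamma_\M*(r\partial_r\varphi_r)$. In the definition of $J_1(r)$, write $\A-\A_r=(\A-\A_{|x|})+(\A_{|x|}-\A_r)$. On $D_\rho$ we have $|\A_{|x|}-\A_r|\leq c\la^\delta\si$. Using this and the bound for $\partial_\M u_{r,\M}$ in Proposition \ref{pB}, we obtain $J_1=K_1+K_2+O(\si^2)$, where
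\begin{align*}
K_1(r)&=\int_{B_\e}\big[(\LL-\LL_\M)u_{r,\M}\big]_{\M=\A_{|x|}}dx,\\
K_2(r)&=\int_{B_\e}(\A_{|x|}-\A_r)_{ij}\,\partial_i\partial_ju_{r,\A_r}\,dx.
\end{align*}
The first term can be integrated exactly:
\[
\int_r^\e K_1(s)\,\frac{ds}s=\int_{B_\e}\big[(\LL-\LL_\M)\big(\Gamma_\M*(\varphi_\e-\varphi_r)\big)\big]_{\M=\A_{|x|}}dx.
\]
The contribution of $\varphi_\e$ is a constant. By the last assertion of Proposition \ref{pB}, the contribution of $-\varphi_r$ differs from $I_0(r)$ by at most
\[
c\int_{B_\e}\big(|\A-\A_{|x|}|+|x||b|\big)\,w(|x|)\,dx\leq c\,\si(r)\to0.
\]

The second term is a derivative, up to an integrable error. Let
\[
\Lambda(\M)=\fint_{S^{n-1}}\log\langle\M\xi,\xi\rangle\,d\xi.
\]
Convolution with $\partial_i\partial_j\Gamma_\M$ has Fourier multiplier $-\xi_i\xi_j/\langle\M\xi,\xi\rangle$, and spherical averaging commutes with the Fourier transform. So for radial $g$,
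\begin{equation}\label{sph}
\hbox{the spherical mean of }\ \partial_i\partial_j\Gamma_\M*g\ \hbox{ is }\ -\frac{\partial\Lambda}{\partial\M_{ij}}(\M)\,g.
\end{equation}
By \eqref{sph}, Taylor's formula and $\int g_0=0$,
\[
K_2(r)=-\int\big(\Lambda(\A_{|x|})-\Lambda(\A_r)\big)g_0\,dx+O(\si^2)=-r\frac d{dr}\int\Lambda(\A_{|x|})\varphi_r\,dx+O(\si^2).
\]
The last integral tends to $\Lambda(\A(0))$ as $r\to0$. By \eqref{sigma}, $I_0^{(1)}-I_0$ converges. $\Box$

\section{Obtaining the fundamental solution}\label{s4}

\noindent
{\bf Proof of Theorem \ref{t3}.} By Theorem \ref{t1}, $\fint_{B_\rho}G(x,z)\,dz=W_\rho\,(Z_0(x)+o(1))$ locally uniformly. Hence (a) and (c) are equivalent, and they give $F(\cdot,0)=(\lim W_\rho)Z_0$. Then \eqref{Zasym} gives \eqref{Levi} and (b). Conversely, a solution as in (b) is positive and unbounded near $0$, so it is asymptotic to $\kappa Z_0$ with $\kappa>0$. By \eqref{Zasym}, $W_r\to\kappa$. The equivalence of (c) and (d) follows from Theorem \ref{t2}.

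For fixed $x_0$ and a small ball $B$ away from $x_0$, Lemma \ref{l1} and H\"older's inequality give $|B\cap\{W>0\}|\geq c|B|$. So $\{W=0\}$ has no density points in $U\backslash\{x_0\}$, and $W>0$ a.e. Lebesgue's differentiation theorem now gives (c) for almost every pole, and it gives $F(x,\cdot)=G(x,\cdot)$ a.e.\ by \eqref{defF}.

Suppose now that $\A$ is continuous in $V$. The interior $W^{2,t}$ estimates, $1<t<n$, hold for $\LL^k$ uniformly in $k$, because the drift is absorbed by \eqref{HS} on small balls. Hence solutions are strong solutions. Conversely, a strong solution $u$ satisfies $\LL^ku\to0$ in $L^d_\loc$. By Proposition \ref{pA}(iii) and the maximum principle, on any smooth relatively compact subdomain the solutions of $\LL^ku_k=0$ with boundary values $u$ converge uniformly to $u$. An exhaustion argument shows that $u$ is a solution.

If $u$ is a strong solution in $V\backslash\{0\}$, the integrand in \eqref{MMdist} equals $-{\rm div}(\phi\A(0)\nabla u)$. The truncated integral is therefore
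\begin{equation}\label{surface}
\int_{|x|=r}\phi\,\langle\A(0)\nabla u,\theta\rangle\,dS.
\end{equation}
If $u$ is bounded below near $0$, we add a constant to make it positive there and apply Theorem \ref{t1}. If $u$ is bounded near $0$, the rescaled $W^{2,t}$ estimates show that \eqref{surface} is $O(r^{n-2})$, so \eqref{MMdist} fails. Otherwise $u/Z_0\to\kappa>0$, and $r^{n-2}W_ru(r\,\cdot)\to\kappa\Gamma_{\A(0)}$ weakly in $W^{2,t}_\loc(\RR^n\backslash\{0\})$. By compactness of the trace, \eqref{surface} equals $-(\kappa\phi(0)+o(1))/W_r$. Thus \eqref{MMdist} holds if and only if $W_r\to\kappa$. This shows that (e) implies (c), and that (c) implies (e) with $u=F(\cdot,0)$. $\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{c1}.} The hypothesis of (i) makes $0$ a Lebesgue point. By Fubini's theorem it also gives $(D_2)$ and $\int_0|\A_r-\A(0)|^2dr/r<\infty$. Write the integrand of \eqref{defI} as $(\LL-\LL_\M)\Gamma_\M$. By the Cauchy--Schwarz inequality, replacing $\Gamma_\M$ by $\Gamma_{\A(0)}$ changes $I_0$ by an absolutely convergent integral. Letting $g$ approach the Dirac measure in \eqref{sph}, we see that $\LL_{\A_{|x|}}\Gamma_{\A(0)}$ has zero spherical means. So $I_0$ converges if and only if \eqref{MMint} does.

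Under $(D_1)$ the dyadic sum of $\om_1$ is finite. Hence $\A_r$ converges, $0$ is a Lebesgue point, and \eqref{defI} converges absolutely. Moreover, $\om_2^2(r)\leq c\,\om_1(r)+c\fint_{B_r}|x|^n|b^\sharp|^n$, which gives $(D_2)$ because $b^\sharp\in L^n$ near $0$. Both parts now follow from Theorem \ref{t3}. $\Box$

\appendix
\section{Uniform estimates for the operators $\LL^k$}\label{A}

In this appendix we return to the coordinates of \eqref{hyp}. We use two known results for operators with ellipticity constant $\nu$.

The first is due to Dong and Krylov \cite[Theorem 1.1]{DKr}. There are $d,t\in(n/2,n)$ and $\bar b,c>0$, depending only on $n$ and $\nu$, with the following property. Let $B$ be a ball of radius $r$, and suppose $\rho^t\fint_{B_\rho(x)}1_B|b|^t\leq\bar b$ for all $x\in B$ and $\rho\leq2r$. Then
\begin{equation}\label{ABP}
\sup_B|u|\leq\sup_{\partial B}|u|+c\,r^{2-n/d}\|\LL u\|_{L^d(B)}\quad\hbox{for } u\in W^{2,d}(B).
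\end{equation}
The second is Safonov's Harnack inequality \cite{S}. A nonnegative $W^{2,n}$ solution in $B_{2r}(z)$ satisfies $\sup_{B_r(z)}u\leq c\inf_{B_r(z)}u$, where $c$ depends only on $n$, $\nu$ and $\|b\|_{L^n(B_{2r}(z))}$.

\begin{proposition}\label{pA}
There is $r_0>0$ such that the following hold uniformly in $k$.
\begin{itemize}
\item[(i)] Estimate \eqref{ABP} holds for $\LL^k$ on all balls of radius $r\leq r_0$.
\item[(ii)] Solutions of $\LL^ku=0$ satisfy the scale-invariant interior Harnack and H\"older estimates.
\item[(iii)] The functions $\int G^k(\cdot,z)f(z)\,dz$ with $\|f\|_{L^d(U)}\leq1$ are bounded in $U$ and equicontinuous on compact subsets.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} For any $\eta>0$ we have $|b^k|\leq b_0+\eta|x|^{-1}+c_\eta$. This gives the smallness needed for (i).

For (ii), let $u\geq0$ be a solution in $B_{10r}(z)$. If $|z|\geq3r$, then $\|b^k\|_{L^n(B_{2r}(z))}\leq c$ and Safonov's theorem applies. Otherwise we apply it along the sphere $|x|=4r$ and use the maximum principle in $B_{4r}(0)\supset B_r(z)$. The H\"older estimate follows from Harnack's inequality.

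For the bound in (iii), we may assume that $f\geq0$ is supported in $B_r(z)$, where $z\in U$ and $r=r_0/2$. Let $U'$ be a large ball containing $U$, so that $\LL^k=\Delta$ in a fixed neighborhood of $\partial U'$. It suffices to bound the solution of $-\LL^ku=f$ in $U'$ that vanishes on $\partial U'$. Its maximum $N$ is attained in $\overline{B_r(z)}$. A harmonic barrier near $\partial U'$ and a Harnack chain give $N-u\geq c_0N$ on $\partial B_{2r}(z)$. Then (i) yields $N\leq(1-c_0)N+c\|f\|_{L^d}$. For equicontinuity, note that by (i) each function in (iii) differs on a ball of radius $\rho$ from a bounded solution of $\LL^kv=0$ by $O(\rho^{2-n/d})$, and apply (ii) to $v$. $\Box$

\medskip
Part (iii), the Arzel\`a--Ascoli theorem and the separability of $L^d$ provide the subsequence fixed in the Introduction. Along it, $\int G^k(\cdot,z)f\,dz\to\int G(\cdot,z)f\,dz$ locally uniformly for every $f\in L^d(U)$.

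\section{$L^t$-mean estimates for potentials}\label{B}

The following is a variant of the convolution estimates in \cite{MM1}. We use the notation \eqref{norm}. Constants are uniform in $r$ and in $\nu{\bf I}\leq\M\leq\nu^{-1}{\bf I}$.

\begin{proposition}\label{pB}
Let $1<t<\infty$, $0<\gamma<1$, $\int g=0$ and $u=\Gamma_\M*g$. Then
\[
M_t(D^iu,\rho)\leq c\,\rho^{2-i}\la^\gamma w(\rho)\,\|g\|_{t,\gamma}
\]
for $i=1,2$, and also for $i=0$ if $\rho\geq r$. Moreover, the pointwise bound
\[
|D^2v|+|x|^{-1}|\nabla v|\leq c\,w(|x|)
\]
holds for $v=\Gamma_\M*(r\partial_r\varphi_r)$ and its first derivatives in $\M$. It also holds for $v=\Gamma_\M*\varphi_r$ when $|x|<r$, and for $v=\Gamma_\M*\varphi_r-\Gamma_\M$ when $|x|>r$.
\end{proposition}

\noindent{\bf Proof.} Take $r=1$, $\|g\|_{t,\gamma}=1$ and $x\in D_\rho$. The part of $g$ in $\rho/4<|z|<2\rho$ is handled by the Calder\'on--Zygmund and Young inequalities. The part in $|z|>2\rho$ contributes at most $c\sum s^{2-i}\max(s,1/s)^\gamma w(s)$, summed over dyadic $s>\rho$. In the stated cases these terms decrease geometrically, which gives the required bound.

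Consider the part in $|z|<\rho/4$. If $\rho\leq1$, it contributes at most $c\rho^{2-n-i}\int_{B_\rho}|g|\leq c\rho^{1-i-\gamma}$. If $\rho>1$, we subtract $D^i\Gamma_\M(x)$ from the kernel and use $\int g=0$. The contribution is then at most
\[
c\rho^{1-n-i}\int_{|z|<\rho/4}|z||g|\,dz+c\rho^{2-n-i}\int_{|z|>\rho/4}|g|\,dz\leq c\rho^{1-n-i+\gamma}.
\]
This proves the first assertion.

In the remaining assertions, $\nabla v$ and $D^2v$ are bounded for $|x|\leq2$ in the stated regions. For $|x|>2$, $v$ is the convolution of a smooth kernel, homogeneous of degree $2-n$, with a measure of total mass zero supported in $B_1$. Hence $|D^iv|\leq c|x|^{1-n-i}$ there. $\Box$

\end{document}
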